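\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bits}{\{0,1\}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\inp}[2]{\langle #1|#2\rangle}
\newcommand{\NQ}{\mathit{NQ}}
\newcommand{\NQcc}{\mathit{NQcc}}
\newcommand{\ndeg}{\mathit{ndeg}}
\newcommand{\nrank}{\mathit{nrank}}

\title{Short Proofs for Nondeterministic Quantum Query\\
and Communication Complexities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of de Wolf's two characterizations of
quantum nondeterminism: query complexity equals nondeterministic degree, and
communication complexity is determined by the logarithm of nondeterministic
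rank. Both lower bounds come from one lemma, which uses only that a nonzero
univariate polynomial has finitely many roots. Both upper bounds consist of
a single rank-one measurement. In the query case it is made on a state that
depends on the function only through its nondeterministic degree. We also
show that the published communication formula is too small by one for a
degenerate class of functions, and we determine the exact value there.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A classical nondeterministic algorithm can be regarded as a randomized one
that never accepts a 0-input and has some chance, however small, of accepting
each 1-input. The same requirement on a quantum algorithm gives the notion of
quantum nondeterminism due to Adleman, DeMarrais, and Huang~\cite{adh}.
De Wolf~\cite{wolf03} showed that linear algebra captures this notion exactly
in two models: by a degree in query complexity, and by a rank in communication
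complexity. These two characterizations are the central results of his paper,
and we reprove both.

The lower bounds face a common obstacle. An acceptance probability is a sum of
squared amplitudes, and squaring can double a degree or the logarithm of a
rank. To avoid this loss, the proofs in \cite{hw,wolf03} merge the accepting
amplitudes into one linear combination, using a separate probabilistic argument
in each model. We keep their plan but merge the amplitudes once, for both
models. We take them as the coefficients of a polynomial in one variable~$t$,
and evaluate it away from its roots. The weight $t^k$ factors over the binary
digits of~$k$, so the resulting functional is a tensor product over single
qubits. It therefore respects every division of the qubits between two players,
and the communication case needs no further choice of coefficients.

The weights $1,t,t^2,\dots$ are a standard means of avoiding finitely many
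hyperplanes, and their factorization is Kronecker's substitution. Related
avoidance arguments occur in recent work on rational degree~\cite{kkwy,rs}.
Our contribution is the shorter derivation of the two theorems, together with
a correction to the second.

\subsection{Query complexity}

Let $\NQ(f)$ be the nondeterministic quantum query complexity of
$f:\bits^n\to\bits$, and let $\ndeg(f)$ be the least degree of a polynomial
that is nonzero on exactly the 1-inputs of~$f$. In section~\ref{secquery} we
prove that
\[
\NQ(f)=\ndeg(f).
\]
This was shown up to a factor of~2 in~\cite{wolf00} and exactly
in~\cite{wolf03}.

The algorithm in~\cite{wolf03} expands a polynomial in the Fourier basis,
computes and uncomputes parities in superposition, and applies a Hadamard
transform. Mahadev and de Wolf~\cite{mw} give a leaner version with phase
queries, still based on the Fourier expansion. Our algorithm uses none of these
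steps. It prepares $d$ copies of $\sum_i\ket{i,x_i}/\sqrt n$ and measures once,
because every polynomial of degree at most~$d$ is a linear function of those
copies. This one-query state is the quantum example of Bshouty and
Jackson~\cite{bj}, and Aaronson~\cite{aaronson} used copies of it to compute
Majority with postselection. Our lower bound uses the observation of Beals et
al.~\cite{bbcmw} that amplitudes are low-degree polynomials, which we prove
where it is needed.

\subsection{Communication complexity}

Let $\NQcc(f)$ be the nondeterministic quantum communication complexity of a
two-party function~$f$, and let $\nrank(f)$ be the least rank of a matrix that
is nonzero on exactly the 1-inputs of~$f$. Section~\ref{seccc} concerns the
formula
\begin{equation}\label{eqcc}
\NQcc(f)=\ceil{\log\nrank(f)}+1
\end{equation}
of~\cite{wolf03}, where logarithms are to base~2.

The upper bound is de Wolf's protocol~\cite{wolf00}, with an arbitrary rank
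factorization in place of the singular value decomposition. The lower bound is
the harder half. H{\o}yer and de Wolf~\cite{hw} obtained it from the
Yao--Kremer decomposition of the final state~\cite{yao,kremer}, followed by a
lemma that chooses two families of random coefficients and counts the zeros of
a bilinear expression. Villagra et al.~\cite{vnyn} follow the same route.
The simplest earlier argument we know is that of Buhrman, Christandl, and
Zuiddam~\cite{bcz}, for a multiparty model in which the output is not sent.
They replace messages by postselected teleportation, use monotonicity of tensor
rank under local maps, and construct a product functional by a nested induction
in their ``cleanup lemma.''

Our Lemma~\ref{lemone} is a form of the cleanup lemma, with an explicit
functional in place of both inductions. We apply it directly to the given
protocol, so no teleportation or change of model is needed, and the additive
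constant in~\eqref{eqcc} comes out as well. The only other ingredient is that a
transmitted qubit at most doubles a rank (Lemma~\ref{lemrank}). This is a dual
form of the Yao--Kremer decomposition and of the familiar Schmidt-rank
argument; see, e.g., \cite{nielsen}.

Formula~\eqref{eqcc} is stated in~\cite{wolf03} for all~$f$, but it has
exceptions. The AND of Alice's bit and Bob's bit has nondeterministic rank~1,
yet one qubit cannot suffice, since that qubit would be the output and would
depend on one input only. (The published protocol normalizes a vector that
vanishes when Alice's row of the matrix is zero.) We prove~\eqref{eqcc}
whenever it is true. For $f\not\equiv0$, it fails precisely when the
communication matrix has both a zero row and a zero column and $\nrank(f)$ is a
power of~2. The true value is then larger by one. None of the applications
in~\cite{wolf03} is affected. The appendix gives a convention under
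which~\eqref{eqcc} holds for every $f\not\equiv0$.

\section{Nondeterministic quantum query complexity}\label{secquery}

\subsection{Functions and polynomials}

Write $[n]=\{1,\dots,n\}$. A complex polynomial $p$ is a \emph{nondeterministic
polynomial} for $f:\bits^n\to\bits$ if, for all $x\in\bits^n$, we have
$p(x)\neq0$ iff $f(x)=1$. The least degree of such a $p$ is $\ndeg(f)$, where
the zero polynomial has degree~0. Requiring $p$ to be multilinear changes
nothing, since $x_i^2=x_i$ on Boolean inputs.

\subsection{Quantum computing}

A state is a unit column vector $\ket\psi$ on finitely many qubits. A bra
$\bra w$ is any row vector, not necessarily normalized and possibly zero. A
computation \emph{accepts} if measuring its output qubit gives~1.

To \emph{test} $\bra w$ means to flip a fresh output qubit conditioned on the
projector $P=\ket w\bra w/\inp ww$, where $P=0$ if $\bra w=0$. This is a unitary
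operation. On the state $\ket\psi$ it accepts with probability
$\|P\ket\psi\|^2$, which is positive iff $\inp w\psi\neq0$.

Both upper bounds will be tests of a bra. Both lower bounds will use the
following converse.

\begin{lemma}\label{lemone}
Consider finitely many $(m+1)$-qubit states $\ket{\psi_z}$, with the first qubit
as output. There is a tensor product $\bra w$ of one-qubit bras such that, for
every~$z$, we have $\inp w{\psi_z}\neq0$ iff $\ket{\psi_z}$ has positive
acceptance probability.
\end{lemma}

\begin{proof}
Read $m$-bit strings as integers $k$, and for $t\in\mathbb C$ put
\[
\bra{w_t}=\sum_{k=0}^{2^m-1}t^k\bra{1,k}
=\bra1\otimes\bigl(\bra0+t^{2^{m-1}}\bra1\bigr)\otimes\cdots\otimes
\bigl(\bra0+t^{2}\bra1\bigr)\otimes\bigl(\bra0+t\bra1\bigr).
\]
Then $\inp{w_t}{\psi_z}$ is a polynomial in $t$ whose coefficients are the
accepting amplitudes of $\ket{\psi_z}$. It is the zero polynomial iff the
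acceptance probability is zero. The nonzero ones among these polynomials have
finitely many roots altogether, and any other $t$ works.
\end{proof}

\subsection{Query complexity}

A query to $x\in\bits^n$ is the unitary
$O_x:\ket{i,b,s}\mapsto\ket{i,b\oplus x_i,s}$, where $i\in[n]$, $b\in\bits$, and
$s$ is the workspace. (If the index register has unused values, $O_x$ acts on
them as the identity.) A $T$-query algorithm has final state
\[
\ket{\psi_x}=U_TO_x\cdots U_1O_xU_0\ket{0\cdots0},
\]
with unitaries $U_j$ that do not depend on~$x$. It is \emph{nondeterministic
for~$f$} if it accepts with positive probability on exactly the $x$ with
$f(x)=1$. The least possible $T$ is $\NQ(f)$.

\subsection{Algebraic characterization}

\begin{theorem}[de Wolf~\cite{wolf03}]\label{thquery}
$\NQ(f)=\ndeg(f)$ for every $f:\bits^n\to\bits$.
\end{theorem}

\begin{proof}
For constant $f$ both sides are~0, so assume $f$ is not constant.

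\emph{Upper bound.} Let $p$ be a nondeterministic polynomial for $f$ of
degree~$d$. One query prepares
$\ket{\phi_x}=\frac1{\sqrt n}\sum_{i\in[n]}\ket{i,x_i}$. Set $x_0=1$, and define
\[
\bra{v_0}=\frac1{\sqrt n}\sum_{i,b}\bra{i,b},\qquad
\bra{v_i}=\sqrt n\,\bra{i,1}\quad(i\in[n]),
\]
so that $\inp{v_i}{\phi_x}=x_i$ for $0\le i\le n$. Pad each monomial of $p$ with
factors $x_0$ until it has $d$ factors, and then replace variables by bras:
\[
p(x)=\sum c_{i_1\dots i_d}\,x_{i_1}\cdots x_{i_d},\qquad
\bra w=\sum c_{i_1\dots i_d}\,\bra{v_{i_1}}\otimes\cdots\otimes\bra{v_{i_d}}.
\]
Then $\bra w\bigl(\ket{\phi_x}^{\otimes d}\bigr)=p(x)$. Preparing $d$ copies of
$\ket{\phi_x}$ and testing $\bra w$ is thus a $d$-query nondeterministic
algorithm for~$f$.

\emph{Lower bound.} Apply Lemma~\ref{lemone} to the final states of a $T$-query
nondeterministic algorithm for~$f$. It gives a bra $\bra w$ for which
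\[
p(x)=\bra w U_TO_x\cdots U_1O_xU_0\ket{0\cdots0}
\]
is nonzero iff $f(x)=1$. Each entry of $O_x$ is a constant, an $x_i$, or a
$1-x_i$, and $O_x$ occurs $T$ times. Hence $p$ is a polynomial of degree at
most~$T$.
\end{proof}

\section{Nondeterministic quantum communication complexity}\label{seccc}

\subsection{Communication complexity}

Let $f:X\times Y\to\bits$, with $X$ and $Y$ finite and nonempty, and let $M_f$
be the matrix with entries $f(x,y)$. A \emph{nondeterministic matrix} for $f$ is
a complex matrix with its zeros in the same positions as~$M_f$. The least rank
of such a matrix is $\nrank(f)$.

Alice knows $x$ and Bob knows~$y$. Each starts with some qubits in
state~$\ket0$. A protocol is a fixed sequence of steps of two kinds:
\begin{enumerate}
\item A player applies a unitary, which may depend on that player's input, to
the qubits he or she holds.
\item A player sends one qubit to the other. This changes the owner of the
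qubit but not the state vector.
\end{enumerate}
The last step sends the output qubit, and the \emph{cost} is the number of
qubits sent. This is the model of~\cite{wolf03} without an explicit channel
register (see the appendix). The least cost of a protocol that accepts with
positive probability on exactly the 1-inputs of $f$ is $\NQcc(f)$.

\subsection{Algebraic characterization}

\begin{lemma}\label{lemrank}
Let $\ket{\psi_{xy}}$ be the state of a protocol at a moment when $k$ qubits
have been sent. For any bras $\bra{a_x}$ on the qubits Alice then holds and
$\bra{b_y}$ on those Bob then holds, the matrix
\[
N(x,y)=\bigl(\bra{a_x}\otimes\bra{b_y}\bigr)\ket{\psi_{xy}}
\]
has rank at most $2^k$.
\end{lemma}

\begin{proof}
We use induction on the number of steps. At the start,
$N(x,y)=\inp{a_x}{0\cdots0}\inp{b_y}{0\cdots0}$ has rank at most~1. By symmetry,
suppose the latest step is Alice's. If she applied $U_x$, use the induction
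hypothesis with $\bra{a_x}U_x$ in place of $\bra{a_x}$. If she sent a qubit,
expand $\bra{b_y}=\bra0\otimes\bra{b^0_y}+\bra1\otimes\bra{b^1_y}$ along that
qubit. Then
\[
N(x,y)=\sum_{c\in\bits}
\Bigl(\bigl(\bra{a_x}\otimes\bra c\bigr)\otimes\bra{b^c_y}\Bigr)\ket{\psi_{xy}},
\]
and each of the two terms has rank at most $2^{k-1}$ by the induction
hypothesis.
\end{proof}

\begin{theorem}[cf.\ \cite{hw,wolf03}]\label{thcc}
Every $f$ satisfies $\nrank(f)\le2^{\NQcc(f)-1}$. If $M_f$ has no zero row, or
has no zero column, then $\NQcc(f)=\ceil{\log\nrank(f)}+1$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} By symmetry, assume $M_f$ has no zero row. Factor a
nondeterministic matrix of rank $r=\nrank(f)$ as
$M(x,y)=\inp{\beta_y}{\alpha_x}$, with vectors of dimension~$r$. No
$\ket{\alpha_x}$ is zero, so Alice can normalize hers and send it in
$\ceil{\log r}$ qubits. Bob tests $\bra{\beta_y}$ and sends the output qubit.
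This accepts with positive probability iff $M(x,y)\neq0$.

\emph{Lower bound.} Let $f$ be arbitrary, and apply Lemma~\ref{lemone} to the
final states $\ket{\psi_{xy}}$ of a nondeterministic protocol for $f$ of
cost~$\ell$. Then $M(x,y)=\inp w{\psi_{xy}}$ is a nondeterministic matrix
for~$f$. Just before the last step the state is already $\ket{\psi_{xy}}$, and
only $\ell-1$ qubits have been sent. Since $\bra w$ is a product over single
qubits, it splits as $\bra a\otimes\bra b$ according to who holds them at that
moment. By Lemma~\ref{lemrank}, $M$ has rank at most $2^{\ell-1}$.
\end{proof}

\subsection{Zero rows and columns}

The remaining functions need one more dimension.

\begin{theorem}\label{thzero}
If $M_f$ has both a zero row and a zero column, then
\[
\NQcc(f)=\ceil{\log(\nrank(f)+1)}+1.
\]
\end{theorem}

\begin{proof}
Let $r=\nrank(f)$.

\emph{Upper bound.} In the protocol above, append a coordinate 1 to each
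$\ket{\alpha_x}$ and a coordinate 0 to each $\bra{\beta_y}$. The inner products
are unchanged, and Alice's vectors are now nonzero and of dimension $r+1$.

\emph{Lower bound.} Take a nondeterministic protocol for $f$ of cost~$\ell$. By
symmetry, assume Bob sends the output qubit. Give him one additional possible
input. On that input his unitaries are the identity, except that he swaps a
fresh $\ket1$ into the output qubit just before sending it. The result is a
nondeterministic protocol of cost $\ell$ for the function $g$ whose matrix is
$M_f$ with an all-1 column appended.

In any nondeterministic matrix for $g$, the old columns have rank at least~$r$.
They all vanish in a zero row of $M_f$, where the new column does not. Thus
$r+1\le\nrank(g)\le2^{\ell-1}$, by Theorem~\ref{thcc}.
\end{proof}

Theorems \ref{thcc} and~\ref{thzero} together determine $\NQcc(f)$ for
every~$f$. For $r\ge1$, the numbers $\ceil{\log(r+1)}$ and $\ceil{\log r}$
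differ exactly when $r$ is a power of~2, which gives the exceptions
to~\eqref{eqcc} described in the introduction. The functions treated
in~\cite{wolf03} are equality, nonequality, disjointness, and the predicate
that two sets do not meet in exactly one element. None has a zero row, so
Theorem~\ref{thcc} covers them all.

\section{Future work}

Lemma~\ref{lemone} does not depend on the number of players, but the upper
bound in Theorem~\ref{thcc} uses that a single message reaches everyone else.
For $k$ players who pass qubits to one another, the logarithm of the
nondeterministic tensor rank gives the complexity only within a factor
depending on~$k$~\cite{bcz}. It would be interesting to find an exact
characterization for that model with an equally short proof.

\appendix
\section{Comparison with alternative conventions}

In~\cite{wolf03}, a sender writes a message on a channel register and the
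receiver swaps it into fresh private qubits. Together these operations change
the owner of the message qubits, as our sending steps do. The output is a qubit
of the last message, and we may order that message so that the output goes
last. Message lengths are fixed in advance, as the Yao--Kremer decomposition
used there requires. Bob may speak first, since Alice's opening message may be
empty, as it is in the protocol of~\cite{wolf03} for rank~1. So the two
descriptions give the same cost.

One could instead allow either player, on seeing the input, to end the protocol
at once with output~0 at no cost. Then~\eqref{eqcc} holds for every
$f\not\equiv0$. To see this, let $f'$ be the restriction of $f$ to its nonzero
rows and columns, so that $\nrank(f')=\nrank(f)$. A correct protocol can quit
only on a zero row or column, so it restricts to an ordinary protocol for~$f'$.
Conversely, a protocol for $f'$ extends to $f$ by quitting on the other inputs.
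The complexity of $f$ under this convention is therefore $\NQcc(f')$, which is
$\ceil{\log\nrank(f)}+1$ by Theorem~\ref{thcc}.

\end{document}
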